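# A short proof of the Sombra–Yger bound for the height of global residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Sombra–Yger bound for the numerator and denominator of global residues on an affine variety, with better constants. A residue is an alternating sum of Taylor coefficients of traces of functions, and these traces are coefficients of the logarithmic derivative of one resultant. The bound comes from expanding a geometric series. An example shows that its quadratic dependence on the Bézout number cannot be lowered.

## 1. The theorem

Let $X\subset\mathbb A^n_{\mathbb Q}$ be a variety of pure dimension $r\ge1$, degree $\delta$ and canonical height $h(X)$. We identify $X$ with $X(\mathbb C)$. Let $f_1,\dots,f_r\in\mathbb Z[x_1,\dots,x_n]$ be nonconstant polynomials whose set $Z$ of common zeros on $X$ is finite, and write $f=(f_1,\dots,f_r)$. Let
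$$\omega=\tau/f_0,$$
where $\tau=\sum_I g_I\,dx_I\ne0$ is an $r$-form with $g_I\in\mathbb Z[x]$, and $f_0\in\mathbb Z[x]\setminus\{0\}$ has no zero on $Z$. Put
$$d_i=\deg f_i,\qquad e=\max_I\deg g_I,\qquad D=\delta\, d_1\cdots d_r .$$
For a polynomial or form $p$, let $\|p\|$ be the sum of the moduli of its coefficients, and let $h(p)$ be the logarithm of their maximum.

Fix a bounded open neighbourhood $U\subset\mathbb C^n$ of $Z$ such that $f_0$ has no zero on $\overline U$. For an $r$-form $\eta$ holomorphic near $\overline U$ and $\alpha\in\mathbb N^r$, the *global residue* is
$$\operatorname{Res}_\alpha(\eta)=\frac1{(2\pi\mathrm i)^r}\int_\Gamma\frac{\eta}{f_1^{\alpha_1+1}\cdots f_r^{\alpha_r+1}},\qquad \Gamma=\{x\in X\cap U:\ |f_i(x)|=\varepsilon_i,\ 1\le i\le r\},$$
with small $\varepsilon_i>0$. As in [SY], one integrates over the part of $\Gamma$ where $X$ is smooth and $df_1\wedge\dots\wedge df_r\neq0$ on $X$, oriented by $\bigwedge_i d\arg f_i$. The number $\operatorname{Res}_\alpha(\omega)$ is rational, as our proof will also show. Write it as $a_\alpha/b_\alpha$ in lowest terms.

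### Previous work

The main theorem of Sombra and Yger [SY, Theorem 1.1] states that $\log|a_\alpha|$ and $\log|b_\alpha|+\log\|\tau\|$ are both at most
$$\binom nr\Big(\log\|\tau\|+e(r+1)D\kappa+(|\alpha|+1)\big(2(r+1)D\,h(f_0)+(3d_0+r+1)D^2\kappa\big)\Big),\tag{1}$$
where
$$\kappa=\frac{h(X)}{\delta}+\sum_{i=1}^r\frac{h(f_i)}{d_i}+4(n+5)^2\log((n+1)\delta).$$
For $X=\mathbb A^n$ they also give the bound
$$\log\|\tau\|+enD\kappa'+(|\alpha|+1)\big(D\,h(f_0)+(d_0+n)(nD+1)D\kappa'\big),\tag{2}$$
where $\kappa'=\sum_{i=1}^n h(f_i)/d_i+(4n+8)\log(n+3)$.

Theirs is the only proof I know of. It first treats the affine line, and then polynomials in separated variables. It reduces the general case to these through an arithmetic version of Jelonek's elimination theorem, a generalized transformation law, and a change of coordinates of controlled height. It relies on the arithmetic Perron theorem and the arithmetic Nullstellensatz of [DKS], on Bochner–Martinelli formulae, and on Jacobi's vanishing theorem for singular varieties.

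### What is new

The proof below uses none of these tools, and it gives a smaller bound. Let $\mathrm{Ch}_X$ be the primitive integral Chow form of the projective closure of $X$, and let $\mathrm M$ denote the Mahler measure. Put
$$\lambda=\frac{\log \mathrm M(\mathrm{Ch}_X)}{\delta}+\sum_{i=1}^r\frac{h(f_i)}{d_i},\qquad K=\lambda+(3n+7)\log(n+3).$$

**Theorem.** *For every $\alpha\in\mathbb N^r$, both $\log|a_\alpha|$ and $\log|b_\alpha|+\log\|\tau\|$ are at most*
$$\log\|\tau\|+\big(e+1+(|\alpha|+r)D\big)DK+(|\alpha|+1)\big(D\,h(f_0)+d_0(D+1)DK\big).\tag{3}$$

**The Theorem implies (1) and (2).** The standard comparisons with the Fubini–Study height are
$$\log\mathrm M(\mathrm{Ch}_X)\le h_{\rm FS}(X)\le h(X)+\tfrac72(r+1)\,\delta\log(n+1);$$
see [KPS, (1.2) and §1.2] and [DKS, Proposition 2.39(5)]. Since $n+3\le(n+1)^2$ and $\frac72(n+1)+2(3n+7)\le4(n+5)^2$, they give $K\le\kappa$. For $X=\mathbb A^n$ the Chow form is a determinant of size $n+1$, so $\mathrm M(\mathrm{Ch}_X)\le(n+1)!$ and $K\le\kappa'$. It remains to note that
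$$1+(|\alpha|+r)D\le(|\alpha|+1)(rD+1)\le(|\alpha|+1)(r+1)D$$
and that $D+1\le\min(2D,\,nD+1)$.

We do not reprove the elimination theorem of [SY] or its special bounds for separated variables, since they are no longer needed.

### Sources of the ideas

Differentiating the logarithmic residue formula in parameters is classical in Lagrange inversion [AY]. Traces of forms are studied through residues in [HP, W]. Computing traces from resultants is also classical; see [DJ]. Keeping the lowest-order term of a perturbed resultant, in order to handle zeros at infinity, is the device of Canny [C]. Lemma 1 is an estimate of a kind familiar from [P, KPS]. The use of an $(|\alpha|+1)$-th power to invert $f_0$ comes from [SY].

## 2. Two standard tools

**Mahler measure** (see [KPS, §1.1]). The number $\log \mathrm M(p)$ is the mean of $\log|p|$ on the unit torus. The measure $\mathrm M$ is multiplicative and satisfies $\mathrm M(p)\le\|p\|$. If $p\neq0$ has integer coefficients, then $\mathrm M(p)\ge1$. Every coefficient of a polynomial $p$ in $w$ variables has modulus at most
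$$(w+1)^{\deg p}\,\mathrm M(p).\tag{4}$$
Such a polynomial has at most $(w+1)^{\deg p}$ monomials.

**Resultants** (see [P], [R], [DKS, §1]). "Generic" means outside some algebraic hypersurface. A common zero of $r$ functions on $X$ is *simple* if $X$ is smooth there and the functions are local coordinates.

For positive integers $e_0,\dots,e_r$, the resultant $\mathcal R_{e_0,\dots,e_r}(G_0,\dots,G_r)$ of $X$ is a primitive integer polynomial in the coefficients of polynomials $G_i$ of degree at most $e_i$. It is homogeneous of degree $\delta\prod_{j\ne i}e_j$ in $G_i$. Up to sign, it is invariant under permutations of the pairs $(e_i,G_i)$, and $\mathcal R_{1,\dots,1}=\mathrm{Ch}_X$.

Generic $G_1,\dots,G_r$ have exactly $\delta e_1\cdots e_r$ common zeros $\xi$ on $X$, all simple. For such a system, Poisson's formula holds for every $G_0$:
$$\mathcal R_{e_0,\dots,e_r}(G_0,\dots,G_r)=\pm\,C^{e_0}\prod_\xi G_0(\xi),\qquad C=\mathcal R_{1,e_1,\dots,e_r}(1,G_1,\dots,G_r)\ne0.\tag{5}$$
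(The numerical factor is $\pm1$ by primitivity and Gauss's lemma.)

From now on, $u=(u_1,\dots,u_r)$ is a tuple of polynomials with $\deg u_i\le d_i$, identified with its vector of coefficients. We study the perturbed system $f-u$. Put
$$A=\big((2n+2)^n\exp\lambda\big)^D .$$

**Lemma 1.** *If $\deg G_0\le e_0$ and all coefficients of $u$ have modulus at most $1$, then*
$$|\mathcal R_{e_0,d_1,\dots,d_r}(G_0,f-u)|\le\|G_0\|^DA^{e_0}.$$

*Proof.* Let $L$ be an affine linear polynomial whose $n+1$ coefficients are independent and uniform on the unit circle. Jensen's formula gives $\mathbb E\log|L(\xi)|\ge\log\max(1,|\xi_1|,\dots,|\xi_n|)$. Hence
$$\log|G_0(\xi)|\le\log\|G_0\|+e_0\,\mathbb E\log|L(\xi)|.$$
For generic $G_i$, formula (5) turns this into
$$\frac{\log|\mathcal R_{e_0,\dots,e_r}(G_0,\dots,G_r)|}{\delta e_0\cdots e_r}\le\frac{\log\|G_0\|}{e_0}+\mathbb E\,\frac{\log|\mathcal R_{1,e_1,\dots,e_r}(L,G_1,\dots,G_r)|}{\delta e_1\cdots e_r}.$$
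Repeat this for $G_1,\dots,G_r$ in turn. The genericity needed at each step holds almost surely. We find that the left side is at most
$$\sum_{i=0}^r\frac{\log\|G_i\|}{e_i}+\frac{\log\mathrm M(\mathrm{Ch}_X)}\delta .$$
By continuity this bound holds for all $G_i$. Finally, $\|f_i-u_i\|\le(2n+2)^{d_i}\exp h(f_i)$. ∎

## 3. Residues from traces of functions

Choose a polydisc $\Delta$ about $u=0$ so small that $f-u$ has no zero on $X\cap\partial U$ for $u\in\Delta$. Let $Z_u$ be the zero set of $f-u$ in $X\cap U$. Call $u\in\Delta$ *regular* if all points of $Z_u$ are simple zeros.

By compactness and the implicit function theorem, the regular set is open, and on it $Z_u$ consists of finitely many points that locally depend holomorphically on $u$. The regular set contains all generic $u\in\Delta$, so it is connected and dense. Thus $\mu=\#Z_u$ is constant on it.

For a function $g$ and an $r$-form $\eta$ holomorphic near $\overline U$, define on the regular set
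$$\operatorname{Tr}(g)(u)=\sum_{\xi\in Z_u}g(\xi),\qquad \Theta_\eta(u)=\sum_{\xi\in Z_u}\frac{\eta}{d(f_1-u_1)\wedge\dots\wedge d(f_r-u_r)}(\xi),$$
where the forms are restricted to $X$. The function $\operatorname{Tr}(g)$ is bounded, so it extends holomorphically to $\Delta$ by Riemann's extension theorem.

Given $I=\{j_1<\dots<j_r\}$, put $z_0=1$ and $z_l=x_{j_l}$ for $1\le l\le r$. Let $\partial_{i,l}$ denote differentiation with respect to the coefficient of $z_l$ in $u_i$.

**Lemma 2.** *With $\sigma$ running over the permutations of $\{0,\dots,r\}$,*
$$\Theta_{g\,dx_I}=\frac{(-1)^r}{r!}\sum_\sigma\operatorname{sgn}(\sigma)\,\partial_{1,\sigma(1)}\cdots\partial_{r,\sigma(r)}\operatorname{Tr}(g\,z_{\sigma(0)}).\tag{6}$$
*Hence every $\Theta_\eta$ extends holomorphically to $\Delta$. Its restriction to constant tuples $u=y\in\mathbb C^r$ is*
$$\Theta_\eta(y)=\sum_\alpha\operatorname{Res}_\alpha(\eta)\,y^\alpha.\tag{7}$$

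*Proof.* We prove (6) one zero at a time. Fix a regular $u^0$ and a point $\xi\in Z_{u^0}$. Then $F=f-u^0$ is a coordinate system on $X$ at $\xi$. Let $\Sigma$ be a small torus $\{|F_i|=\varepsilon\}$ about $\xi$. For $u$ near $u^0$, the nearby zero $\xi(u)$ satisfies
$$g(\xi(u))=\frac1{(2\pi\mathrm i)^r}\int_\Sigma g\bigwedge_{i=1}^r\frac{d(f_i-u_i)}{f_i-u_i}.$$
This is Cauchy's formula in the coordinates $f-u$, because $\Sigma$ is homotopic, away from the poles, to the torus $\{|f_i-u_i|=\varepsilon\}$ about $\xi(u)$.

At $u=u^0$, the operator $\partial_{i,l}$ turns the $i$-th factor into $-d(z_l/F_i)$. So (6) follows from Cauchy's formula and the identity
$$\sum_\sigma\operatorname{sgn}(\sigma)\,z_{\sigma(0)}\bigwedge_{i=1}^r d\Big(\frac{z_{\sigma(i)}}{F_i}\Big)=r!\,\frac{dx_I}{F_1\cdots F_r}.$$
To check this identity, expand $d(z/F_i)=dz/F_i+z\,d(1/F_i)$. A term that uses the second summand in position $i$ is symmetric in $\sigma(0)$ and $\sigma(i)$, so it cancels in the alternating sum. Since $dz_0=0$, the remaining terms vanish unless $\sigma(0)=0$. These $r!$ terms give the right side.

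By generic smoothness, a small constant tuple $y$ is regular outside a hypersurface of $\mathbb C^r$. So, up to null sets, $f$ is an orientation-preserving covering from $\Gamma$ to the torus $\{|y_i|=\varepsilon_i\}$, with fibres $Z_y$. Therefore
$$\operatorname{Res}_\alpha(\eta)=\frac1{(2\pi\mathrm i)^r}\int_{|y_i|=\varepsilon_i}\frac{\Theta_\eta(y)\,dy_1\wedge\dots\wedge dy_r}{y_1^{\alpha_1+1}\cdots y_r^{\alpha_r+1}},$$
which is (7). ∎

If $\mu=0$, all residues vanish and there is nothing to prove. We assume $\mu\ge1$.

## 4. Traces from the resultant

Let $v=(v_1,\dots,v_n)$ and $T$ be variables, and put
$$R(u,v,T)=\mathcal R_{1,d_1,\dots,d_r}(T-v\cdot x,\ f-u)\in\mathbb Z[u,v,T]\setminus\{0\}.$$
By Lemma 1 and Cauchy's inequalities, its coefficients have modulus at most $(n+1)^DA$. It is homogeneous of degree $D$ in $(v,T)$. It has degree at most $D/d_i$ in the coefficients of $u_i$, which number at most $(n+1)^{d_i}$. So it has at most $(n+2)^{(r+1)D}$ monomials, and
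$$\|R\|\le(n+2)^{(n+2)D}A.\tag{8}$$

Let $S\in\mathbb Z[u,v][t,T]$ be $R(tu,v,T)$ divided by the largest possible power of $t$. Let $c\,T^\nu$ be the leading term of $S|_{t=0}$, where $0\ne c\in\mathbb Z[u,v]$. Define $E\in\mathbb Z[u,v][t,T,T^{-1}]$ by
$$S=T^\nu(c-E).$$
Then $E|_{t=0}$ contains only negative powers of $T$, and $\|c\|+\|E\|=\|R\|$.

**Lemma 3.** *We have $\nu=\mu$. For $k\ge1$ and $m\ge0$, the part of degree $k$ in $u$ of the Taylor series of $\operatorname{Tr}((v\cdot x)^m)$ is the coefficient of $t^kT^{-m}$ in*
$$-\sum_{j\ge1}c^{-j}E^{j-1}\,T\,\partial_TE.\tag{9}$$
*Only the terms with $j\le kD+m$ contribute.*

*Proof.* Fix a generic $u$ with $c(u,\cdot)\ne0$. Then $tu$ is generic for all small $t\neq0$. Choose a sequence $t\to0$ along which the $D$ zeros of $f-tu$ on $X$ converge in $\mathbb P^n$. Any limit in $\mathbb C^n$ belongs to $Z\subset U$, so the zeros outside $U$ tend to points at infinity. Fix $v$ such that $c(u,v)\neq0$ and the linear form $v\cdot x$ vanishes at none of these points at infinity. Such pairs $(u,v)$ are dense, so it suffices to prove the identity for them.

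Choose $\rho>\sup_U|v\cdot x|$ so large that $|E|<|c|/2$ for $t=0$ and $|T|=\rho$. By (5), the roots of $S$ in $T$ are the numbers $v\cdot\xi$, where $\xi$ runs over the $D$ zeros. Far along our sequence, the roots in $|T|\le\rho$ are exactly those with $\xi\in Z_{tu}$, since the others tend to infinity. Thus
$$\operatorname{Tr}\big((v\cdot x)^m\big)(tu)=\frac1{2\pi\mathrm i}\oint_{|T|=\rho}T^m\,\frac{\partial_TS}{S}\,dT.$$
Both sides are holomorphic near $t=0$, so they agree for all small $t$. For small $t$ and $|T|=\rho$, we have the uniformly convergent expansion
$$\frac{T\,\partial_TS}{S}=\nu-\sum_{j\ge1}c^{-j}E^{j-1}\,T\,\partial_TE .$$
Taking $t=0$ and $m=0$ gives $\mu=\nu$. Comparing coefficients of $t^k$ gives (9).

Finally, give $t^aT^b$ the weight $aD-b$. In each monomial of $E$, either $a=0$ and $b\le-1$, or $a\ge1$ and $b\le D-\mu\le D-1$. So every monomial of $E$ has weight at least $1$, and every monomial of the $j$-th term of (9) has weight at least $j$. The weight of $t^kT^{-m}$ is $kD+m$. ∎

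## 5. Polynomial forms

**Proposition 4.** *Let $\alpha\in\mathbb N^r$, $e'\in\mathbb N$ and $N=(|\alpha|+r)D+e'+1$. There is a positive integer $b\le\exp(NDK)$ such that every $r$-form $\eta$ with coefficients in $\mathbb Z[x]$ of degree at most $e'$ satisfies*
$$b\operatorname{Res}_\alpha(\eta)\in\mathbb Z,\qquad |b\operatorname{Res}_\alpha(\eta)|\le\|\eta\|\exp(NDK).$$

*Proof.* Put $k=|\alpha|+r$. For $m\le e'+1$, let $p_m\in\mathbb C[u,v]$ be the part of degree $k$ in $u$ of
$$\operatorname{Tr}((v\cdot x)^m)=\sum_{|\beta|=m}\binom m\beta v^\beta\operatorname{Tr}(x^\beta).$$
Since $\|T\partial_TE\|\le D\|E\|$, Lemma 3 gives
$$c^Np_m\in\mathbb Z[u,v],\qquad\|c^Np_m\|\le D\sum_{j=1}^N\|c\|^{N-j}\|E\|^j\le D\|R\|^N.$$
In particular $p_m$ has rational coefficients. Let $\gamma\le\|R\|$ be the greatest common divisor of the coefficients of $c$. By Gauss's lemma, $\gamma^Np_m\in\mathbb Z[u,v]$. Since $\mathrm M(c/\gamma)\ge1$, we also have $\mathrm M(\gamma^Np_m)\le D\|R\|^N$.

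The degree of $p_m$ is at most $k+m\le N$. The number $w$ of variables satisfies $w+1\le r(n+1)^D+n+1\le(n+1)^{2D}$. By (4), the coefficients of $\gamma^Np_m$ have modulus at most
$$W=D\,\|R\|^N(n+1)^{2DN}.$$

Let $\ell=\operatorname{lcm}(1,\dots,e'+1)$, so that $\ell\le3^{e'+1}\le3^N$ by [H]. By Legendre's formula, a prime power dividing a binomial coefficient is at most its upper index. The multinomial coefficient $\binom m\beta$ is a product of $n-1$ binomial coefficients with upper index at most $m$, so it divides $\ell^{n-1}$. Hence, for $|\beta|\le e'+1$, the Taylor coefficients of order $k$ of $\ell^{n-1}\gamma^N\operatorname{Tr}(x^\beta)$ are integers of modulus at most $\ell^{n-1}W$.

Put $b=r!\,\ell^{n-1}\gamma^N$. By linearity we may take $\eta=x^\beta dx_I$ with $|\beta|\le e'$. By (6) and (7), $r!\operatorname{Res}_\alpha(\eta)$ is a signed sum of $(r+1)!$ terms. Each term is a Taylor coefficient of order $k$ of $\operatorname{Tr}(x^\beta z_{\sigma(0)})$, multiplied by $1$ if $\sigma(0)=0$, and by $\alpha_i+1\le k$ if $\sigma(i)=0$ for some $i\ge1$. So $b\operatorname{Res}_\alpha(\eta)$ is an integer. Both its modulus and $b$ are at most
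$$(r+1)!\,k\,\ell^{n-1}W\le\big(3^n(n+1)^3\big)^{DN}\|R\|^N\le\big(6^n(n+2)^{2n+5}\exp\lambda\big)^{DN}\le\exp(NDK).$$
The first inequality uses $(r+1)!\le(n+1)^N$ and $kD\le3^N$. The second uses (8). The third uses $6^n\le(n+3)^{n+2}$. ∎

## 6. Proof of the Theorem

If $f_0$ is constant, apply Proposition 4 to $\tau$ and divide by $f_0$. Suppose now that $d_0\ge1$, and put $s=|\alpha|+1$. We replace $1/f_0$ by a polynomial, using a Cayley–Hamilton argument.

**A polynomial equation for $f_0$.** Consider
$$P(u,T)=\prod_{\xi\in Z_u}(T-f_0(\xi)),\qquad R^*(u,T)=\mathcal R_{d_0,\dots,d_r}(T-f_0,\ f-u)\ne0 .$$
The coefficients of $P$ are bounded on the regular set, so they extend holomorphically to $\Delta$. Also $|P(0,0)|\ge\min_{\overline U}|f_0|^\mu>0$.

Divide $R^*$ by the monic polynomial $P$. By (5) the remainder vanishes for generic $u$, hence identically. So $R^*=PQ$, where $Q$ has holomorphic coefficients. It follows that $P(0,T)$ divides the part of $R^*$ of lowest degree in $u$.

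Take the coefficient of any monomial in $u$ that occurs in this part, and divide it by the largest possible power of $T$. Since $P(0,0)\ne0$, we obtain
$$\chi(T)=\sum_{j=0}^D\chi_jT^j\in\mathbb Z[T],\qquad\chi_0\ne0,\qquad \chi(T)=P(0,T)\,q(T)\quad\text{with }q\in\mathbb C[T].$$
Lemma 1 and Cauchy's inequalities, with $u$ on the unit torus and $|T|=2\|f_0\|\ge1$, give
$$|\chi_j|\,(2\|f_0\|)^j\le(3\|f_0\|)^DA^{d_0}.$$
Since $\|f_0\|\le(n+1)^{d_0}\exp h(f_0)$, we get
$$B:=\sum_j|\chi_j|\,\|f_0\|^j\le2\,(3\|f_0\|)^DA^{d_0}\le\exp\big(D\,h(f_0)+d_0DK\big).\tag{10}$$

**The residue of $\chi(f_0)^s\omega$ is zero.** Write
$$\big((P(0,T)-P(y,T))\,q(T)\big)^s=\sum_jw_j(y)T^j .$$
Each $w_j$ is holomorphic and vanishes to order at least $s$ at $y=0$. For regular $y$ and $\xi\in Z_y$ we have $P(y,f_0(\xi))=0$, so $\chi(f_0(\xi))^s=\sum_jw_j(y)f_0(\xi)^j$. Hence
$$\Theta_{\chi(f_0)^s\omega}(y)=\sum_jw_j(y)\,\Theta_{f_0^j\omega}(y).$$
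By Lemma 2, the right side vanishes to order at least $s>|\alpha|$, and so $\operatorname{Res}_\alpha(\chi(f_0)^s\omega)=0$.

**Conclusion.** Write $\chi(T)^s=\chi_0^s-T\psi(T)$ with $\psi\in\mathbb Z[T]$. Then
$$\chi_0^s\operatorname{Res}_\alpha(\omega)=\operatorname{Res}_\alpha\big(\psi(f_0)\,\tau\big).$$
We have $|\chi_0^s|\le B^s$ and $\|\psi(f_0)\tau\|\le B^s\|\tau\|$. The coefficients of $\psi(f_0)\tau$ have degree at most $e'=e+sDd_0$.

By Proposition 4, $b\chi_0^s\operatorname{Res}_\alpha(\omega)$ is an integer, and both $\log|a_\alpha|$ and $\log|b_\alpha|+\log\|\tau\|$ are at most
$$\log\|\tau\|+s\log B+\big((|\alpha|+r)D+e+sDd_0+1\big)DK .$$
By (10), this is at most (3). ∎

## 7. The factor $D^2$ is necessary

Sombra and Yger remark that the quadratic dependence on $D$ does not seem optimal, and leave the question open [SY, §1]. For bounds expressed in terms of $D$ and $\kappa$, it is optimal already in the plane.

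Let $d\ge4$ and $H\ge1$ be integers, and take
$$X=\mathbb A^2,\qquad f_1=x_1^2,\qquad f_2=x_2-H-x_1x_2^{d-1},\qquad\omega=dx_1\wedge dx_2 .$$
The only zero is $(0,H)$, where $(x_1,f_2)$ are local coordinates. For $\alpha=(\alpha_1,0)$ and $j=2\alpha_1+1$, the residue is therefore the coefficient of $x_1^j$ in $\frac1{2\pi\mathrm i}\oint_{|x_2-H|=1}dx_2/f_2$. Expanding $1/f_2$ in powers of $x_1$ gives
$$\operatorname{Res}_\alpha(\omega)=\frac1{2\pi\mathrm i}\oint\frac{x_2^{(d-1)j}\,dx_2}{(x_2-H)^{j+1}}=\binom{(d-1)j}{j}H^{(d-2)j}.$$
Here $D=2d$ and $\kappa=(\log H)/d+O(1)$. So, for each fixed $d$, as $H\to\infty$,
$$\log|a_\alpha|\ge\big(\tfrac18-o(1)\big)(|\alpha|+1)D^2\kappa .$$
Thus $D^2$ cannot be replaced in (1) by any function that is $o(D^2)$. This does not exclude better bounds involving the individual degrees $d_i$.
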